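\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\H{\mathcal H}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\NNN{\mathbb N}
\def\tM{\widetilde{\mathcal M}}
\DeclareMathOperator{\diag}{diag}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{A characterization of finite sums of projections in von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ be a countably decomposable factor and let $A\in\M^+$ have excess part $A_+$ and defect part $A_-$. Cao, Fang and Yao proved that, in type ${\rm II}$, the condition $\tau(A_+)\geq\tau(A_-)$ makes $A$ a finite or infinite sum of projections. In this paper we determine when finitely many projections suffice. This happens if and only if either $\|A\|_e>1$, or there are $C\geq1$ and $k\geq 0$ (an integer in type ${\rm I}$, zero in type ${\rm III}$) such that
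\[
\int_0^{t/C}\mu_s(A_+)\,ds\leq k+\int_0^t\mu_s(A_-)\,ds\leq\int_0^{Ct}\mu_s(A_+)\,ds
\]
for all large $t$. We also compute the least number of projections up to an absolute multiplicative constant, and extend both results to arbitrary von Neumann algebras. This solves a problem of Halpern, Kaftal, Ng and Zhang, which was open even for $\B(\H)$.
\end{abstract}

\maketitle

\section{Introduction}

When is a positive operator a sum of finitely many projections? Fillmore~\cite{Fil} settled the question for matrices: the trace has to be an integer not less than the rank. On an infinite dimensional separable Hilbert space $\H$, it is sufficient that the essential norm be greater than one. This was proved for strongly convergent sums in~\cite{DFK}, and for finite sums by Choi and Wu~\cite{C-W}.

For a positive element $A$ of a von Neumann algebra $\M$, let $R_A$ be its range projection, $A_+=(A-I)\chi_A(1,\infty)$ its excess part and $A_-=(I-A)\chi_A(0,1)$ its defect part. Kaftal, Ng and Zhang~\cite{KNZ} characterized strong sums of projections in countably decomposable factors of types ${\rm I}$ and ${\rm III}$. Cao, Fang and Yao~\cite{CFY} completed the picture by showing that in type ${\rm II}$ the necessary condition $\tau(A_+)\geq\tau(A_-)$ is sufficient. In~\cite{CFY2} they proved that in a type ${\rm II}_1$ factor the sum can be taken finite; see also~\cite{WFY}. For infinite factors, Halpern, Kaftal, Ng and Zhang~\cite{HKNZ} proved that $\|A\|_e>1$ is sufficient for a finite sum, and found a necessary condition on the ideals generated by $A_+$ and $A_-$. They asked for a characterization in general von Neumann algebras (Problem (B) of~\cite{HKNZ}). Both \cite{HKNZ} and \cite{CFY2} record that this is open already for $\B(\H)$.

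We fix some notation. On a countably decomposable factor, $\tau$ denotes a faithful normal trace, chosen as follows. In types ${\rm I}$ and ${\rm II}$ it is semifinite, and in type ${\rm I}$ it gives minimal projections trace one. In type ${\rm III}$ we put $\tau(T)=\infty$ for all nonzero $T\geq0$. Let $\mathcal D$ be $\{0,1,2,\dots,\infty\}$, $[0,\infty]$ or $\{0,\infty\}$ in type ${\rm I}$, ${\rm II}$ or ${\rm III}$, respectively. For $T\in\M^+$ put
\[
\mu_s(T)=\inf\{\lambda\geq0:\tau(\chi_T(\lambda,\infty))\leq s\},\quad
\sigma_t(T)=\int_0^t\mu_s(T)\,ds,\quad
\|T\|_e=\lim_{s\to\infty}\mu_s(T);
\]
see~\cite{F-K}. For a compact $T\in\B(\H)^+$, $\sigma_n(T)$ is the sum of the $n$ largest eigenvalues. Our main result is the following theorem.

\begin{thm}\label{T:main}
Let $\M$ be a countably decomposable factor and $A\in\M^+$. Then $A$ is a finite sum of projections in $\M$ if and only if either $\|A\|_e>1$, or there are $C\geq1$ and a finite $k\in\mathcal D$ such that
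\begin{equation}\label{E:main}
\sigma_{t/C}(A_+)\leq k+\sigma_t(A_-)\leq\sigma_{Ct}(A_+)\qquad\text{for all sufficiently large }t.
\end{equation}
\end{thm}

This says exactly when the collection of projections in the main theorem of~\cite{CFY} can be chosen finite. For $\B(\H)$ it answers Question 5.11 of~\cite{HKNZ} (in the numbering of the arXiv version). In a finite factor, \eqref{E:main} reads $\tau(A_+)-\tau(A_-)=k$, so we recover the characterizations of \cite{Fil} and~\cite{CFY2}.

The same inequalities, taken for all $t$, count the projections. Let $n(A)$ be the least number of projections with sum $A$, with $n(A)=\infty$ if there is no finite decomposition. For $k\in\mathcal D$ put
\[
g_k(t)=t\quad(t\leq k),\qquad g_k(t)=k+\sigma_{t-k}(A_-)\quad(t>k).
\]
Let $c(A)\in[1,\infty]$ be the infimum of the numbers $C\geq1$ for which some $k\in\mathcal D$ satisfies
\begin{equation}\label{E:cA}
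\sigma_{t/C}(A_+)\leq g_k(t)\leq\sigma_{Ct}(A_+)\qquad\text{for all }t>0.
\end{equation}

\begin{thm}\label{T:number}
There is an absolute constant $K$ such that $c(A)\leq n(A)\leq Kc(A)$ for every nonzero positive $A$ in a countably decomposable factor.
\end{thm}

To our knowledge this is new for matrices and type ${\rm II}_1$ factors as well. Sharper counts are known for scalar operators~\cite{KRS} and for matrices whose eigenvalues lie in suitable subintervals of $(1,\infty)$~\cite{Rab}. Our proof gives $K=10^8$, and we do not determine the best constant. We show that it is at least $2$, and that $n(A)-c(A)$ is unbounded.

Because $K$ is absolute, all hypotheses on $\M$ can be removed. By a \emph{trace} on $\M$ we mean an additive, positively homogeneous, norm lower semicontinuous map $\phi:\M^+\to[0,\infty]$ with $\phi(T^*T)=\phi(TT^*)$. Superscripts, as in $X=X^+-X^-$, denote the positive and negative parts of a self-adjoint operator. For $C\geq1$, we say that $X=X^*$ is \emph{$C$-balanced for $\phi$} if, for all $\lambda>0$,
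\begin{equation}\label{E:bal}
\phi((X-C\lambda)^+)\leq\phi((-X-\lambda)^+)\quad\text{and}\quad
\phi((-X-C\lambda)^+)\leq\phi((X-\lambda)^+).
\end{equation}
We identify $\M$ with the corner $\M\otimes e_{11}$ of $\tM=\M\overline\otimes\B(\ell^2)$.

\begin{thm}\label{T:general}
Let $\M$ be any von Neumann algebra and $A\in\M^+$. Then $A$ is a finite sum of projections in $\M$ if and only if there are $C\geq1$ and a projection $F\geq R_A$ in $\tM$ such that $A-F$ is $C$-balanced for every trace on $\tM$. In that case $n(A)\leq KC$. If $A$ is a sum of $N\geq2$ projections, one can take $C=N-1$.
\end{thm}

As in \cite{C-W,CFY,KNZ}, we study decompositions of the identity into isotropic projections. Condition \eqref{E:main} was suggested by the Ces\`aro mean description of commutator ideals in \cite{DFWW,D-K}, although those results are not used. Grouping mutually orthogonal blocks into boundedly many families is an idea used in~\cite{HKNZ}. The main new step is to rearrange $X^+$ and $X^-$ into trace zero blocks that interact only along a forest and need only $O(C)$ projections each.

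The paper is arranged as follows. In section 2 we pass to isotropic decompositions and prove necessity. In section 3 we obtain a uniform bound for operators whose positive and negative parts are not small relative to the norm. Sections 4 and 5 treat compact operators in factors of type ${\rm II}$ and type ${\rm I}$, and section 6 treats noncompact operators. We prove the three theorems in section 7 and give examples in section 8. Our general reference for von Neumann algebras is~\cite{K-R}.

\section{Isotropic decompositions of self-adjoint operators}

Let $X=X^*\in\M$. Denote by $h(X)\in\NNN\cup\{\infty\}$ the least $N$ for which there are projections $E_1,\dots,E_N\in\M$, some possibly zero, with
\[
E_1+\cdots+E_N=I,\qquad E_jXE_j=0\quad(1\leq j\leq N).
\]
For a projection $P$, write $X_P$ for $PXP$ regarded as an element of $P\M P$. The next lemma is immediate from the definition.

\begin{lem}\label{L:glue}
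Let $\{G_i\}$ be mutually orthogonal projections with sum $I$. Then $h(X)\leq\sum_ih(X_{G_i})$. If the indices fall into $r$ classes so that $G_iXG_j=0$ for distinct $i,j$ in the same class, then $h(X)\leq r\sup_ih(X_{G_i})$.
\end{lem}

In particular, adding a kernel to $X$ does not increase $h(X)$. The following lemma is a form of Proposition 3.1 of~\cite{KNZ}; see also~\cite{C-W}. We include the short proof.

\begin{lem}\label{L:equiv}
An operator $A\in\M^+$ is a sum of $N$ projections in $\M$ if and only if $h((A-F)_F)\leq N$ for some projection $F\geq R_A$ in $\tM$.
\end{lem}
\begin{proof}
If $F=\sum_{j=1}^NE_j$ and $E_jAE_j=E_j$, then the operators $A^{1/2}E_jA^{1/2}$ are projections in $\M$ with sum $A$.

Conversely, let $A=\sum_{j=1}^NP_j$. Put $B=\sum_jP_j\otimes e_{j+1,1}$ and $F_j=P_j\otimes e_{j+1,j+1}$. Then $B^*B=A$ and $F_jBB^*F_j=F_j$. Let $B=VA^{1/2}$ be the polar decomposition and let $Q=\sum_jF_j-VV^*$. Then $W=V+Q$ is a partial isometry from $F=R_A+Q$ onto $\sum_jF_j$, and $WAW^*=BB^*$. Take $E_j=W^*F_jW$.
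\end{proof}

\begin{lem}\label{L:nec}
Let $n\geq1$. If $h(X)\leq n+1$, then $\sum_{j=0}^nU_j^*XU_j=0$ for some unitaries $U_0=I,U_1,\dots,U_n$ in $\M$. Whenever such unitaries exist, $X$ is $n$-balanced for every trace $\phi$.
\end{lem}
\begin{proof}
For the first assertion, take $U_j=U^j$ with $U=\sum_le^{2\pi il/(n+1)}E_l$.

For the second, by symmetry it suffices to show $\phi((X-n\lambda)^+)\leq d$, where $d=\phi((-X-\lambda)^+)$. We may assume $d<\infty$. For $\varepsilon>0$ put
\[
P=\chi_X(n(\lambda+\varepsilon),\infty),\qquad R=\chi_{-X}(\lambda+\varepsilon,\infty),\qquad R'=\bigvee_{j=1}^nU_j^*RU_j.
\]
Then $\phi(R')\leq n\phi(R)\leq nd/\varepsilon$. Since $X=-\sum_{j\geq1}U_j^*XU_j$, the compression of $X$ to $I-R'$ is at most $n(\lambda+\varepsilon)$. Hence $P\wedge(I-R')=0$ and $\phi(P)\leq\phi(R')<\infty$.

Let $Q=\bigvee_{j=0}^nU_j^*PU_j$ and $Q_j=U_jQU_j^*$. Then $Q_j\geq P$ and $\phi(Q_j-P)\leq n\phi(P)$. Extend $\phi$ linearly to its ideal of definition. We have $\sum_j\phi(XQ_j)=\sum_j\phi(U_j^*XU_jQ)=0$, so $\phi(XQ_j)\leq0$ for some $j$. For this $j$,
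\[
\phi(XP)\leq\phi(-X(Q_j-P))\leq d+\lambda\phi(Q_j-P)\leq d+n\lambda\phi(P).
\]
Thus $\phi((X-n\lambda-n\varepsilon)^+)\leq\phi((X-n\lambda)P)\leq d$. Let $\varepsilon\to0$.
\end{proof}

In a countably decomposable factor, ``$C$-balanced'' will mean $C$-balanced for $\tau$. Since $\tau((T-\lambda)^+)=\int_0^\infty(\mu_s(T)-\lambda)^+ds$ for $T\geq0$, we have
\[
\tau((T-\lambda)^+)=\sup_{t>0}\,(\sigma_t(T)-\lambda t),\qquad
\sigma_t(T)=\inf_{\lambda>0}\,(\tau((T-\lambda)^+)+\lambda t).
\]
Therefore $X$ is $C$-balanced if and only if
\begin{equation}\label{E:bal2}
\sigma_t(X^+)\leq\sigma_{Ct}(X^-)\quad\text{and}\quad\sigma_t(X^-)\leq\sigma_{Ct}(X^+)\qquad\text{for all }t>0.
\end{equation}
In particular, a $C$-balanced $X$ satisfies $\tau(X^+)=\tau(X^-)$. Sections 3 to 6 prove the following converse of Lemma~\ref{L:nec}.

\begin{thm}\label{T:key}
If $X=X^*$ is a $C$-balanced element of a countably decomposable factor, then $h(X)\leq KC$, where $K=10^8$.
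\end{thm}

\section{A uniform bound in type ${\rm II}_1$ and infinite factors}

In this section $\N$ is either a type ${\rm II}_1$ factor with $\tau(I)=1$ or a countably decomposable infinite factor. Let $X=X^*\in\N$. We use two standard facts.
\begin{enumerate}
\item[(a)] If $\N$ is of type ${\rm II}_1$ and $0\leq T\leq I$ commutes with $X$, there is a projection $E$ commuting with $X$ such that $\tau(E)=\tau(T)$ and $\tau(XE)=\tau(XT)$. This is Lyapunov's convexity theorem, applied in a maximal abelian subalgebra containing $X$ and $T$.
\item[(b)] For each $n$, the identity is a sum of $n$ equivalent projections $E_j$ commuting with $X$, with $\tau(XE_j)=\tau(X)/n$ in the type ${\rm II}_1$ case. This follows by iterating (a), or, if $\N$ is infinite, by iterating the case $n=2$, which is \cite[Lemma 3.2]{Hal}.
\end{enumerate}

\begin{lem}\label{L:rot}
Let $S,T\in\N$ be self-adjoint with $s_0\leq S\leq s_1$ and $t_0\leq T\leq t_1$, and let $t_1<\lambda<s_0$. Then $\diag(S,T)$ is unitarily equivalent in $M_2(\N)$ to a matrix with diagonal entries $\lambda I$ and $R$, where
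\[
s_0+t_0-\lambda\leq R\leq s_1+t_1-\lambda.
\]
\end{lem}
\begin{proof}
After a translation, $\lambda=0$. Put $a=S$ and $b=-T$, both positive and invertible. The columns
\[
\begin{pmatrix}a^{-1/2}\\ b^{-1/2}\end{pmatrix}(a^{-1}+b^{-1})^{-1/2},\qquad
\begin{pmatrix}a^{1/2}\\ -b^{1/2}\end{pmatrix}(a+b)^{-1/2}
\]
are isometries with complementary orthogonal ranges, so they form a unitary. The corresponding diagonal entries are $0$ and $R=(a+b)^{-1/2}(a^2-b^2)(a+b)^{-1/2}$.

Let $\rho=s_0+t_0$ and $\delta=(s_0-t_0)/2$. Then $a-\rho/2\geq\delta$ and $-\delta\leq b+\rho/2\leq\delta$. Hence $(a-\rho/2)^2\geq\delta^2\geq(b+\rho/2)^2$, that is, $a^2-b^2\geq\rho(a+b)$. This gives $R\geq\rho$. Exchanging $a$ and $b$ gives the upper bound.
\end{proof}

The next proof follows the halving scheme of Fack and de la Harpe~\cite{F-H} and the shift argument of Pearcy and Topping~\cite{P-T}.

\begin{lem}\label{L:five}
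Let $H=H^*\in\N$, with $\tau(H)=0$ if $\N$ is of type ${\rm II}_1$. Then $H$ is a sum of five self-adjoint operators $S$ with $h(S)\leq2$ and $\|S\|\leq2\|H\|$.
\end{lem}
\begin{proof}
Call $T-VTV^*$ a \emph{transfer} if $V$ is a partial isometry with orthogonal initial and final projections and $T=T^*$ is supported under $V^*V$. It has the form $\diag(T,-T)\oplus0$. Hence any sum $S$ of uniformly bounded transfers with orthogonal supports satisfies $h(S)\leq2$.

Suppose $\N$ is infinite. By (b), $I=e+f$ with $e,f$ infinite and commuting with $H$. Write $f=\sum_{n\geq1}f_n$ with $f_n\sim e$. Let $T_0=He$ and let $T_n$ be a copy of $T_0$ under $f_n$. Then $He=\sum_{n\geq0}(T_n-T_{n+1})$ strongly. Summing over even and odd $n$ gives two operators of the required kind. Do the same with $Hf$.

Suppose $\N$ is of type ${\rm II}_1$. A self-adjoint $T\in e\N e$ with spectrum in $[a,b]$ is a direct sum $T'\oplus T''$, on two projections of trace $\tau(e)/2$, with $a\leq T'\leq c\leq T''\leq b$ for some $c$. If we move $T'$ and $T''$ by partial isometries onto one projection of trace $\tau(e)/2$ and add them, the sum has spectrum in $[a+c,b+c]$ and the same trace as $T$.

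First halve $H$ in this way and move the second half onto the projection $e_1$ carrying the first. We get $H_1\in e_1\N e_1$, and $H-H_1$ is a transfer of norm at most $\|H\|$. Choose mutually orthogonal $e_2,e_3,\ldots\leq I-e_1$ with $\tau(e_n)=2^{-n}$. Obtain $H_{n+1}\in e_{n+1}\N e_{n+1}$ by halving $H_n$ and moving both halves onto $e_{n+1}$. Each $H_n$ has trace zero and spectrum in an interval of length $2\|H\|$, so $\|H_n\|\leq2\|H\|$. Moreover, $H_n-H_{n+1}=S_n'+S_n''$ for two transfers supported under $e_n+e_{n+1}$, of norm at most $2\|H\|$. Since $H_n\to0$ strongly, $H$ is the sum of $H-H_1$ and the four sums of the $S_n'$ and of the $S_n''$ over even and odd $n$.
\end{proof}

\begin{lem}\label{L:ten}
If $H$ is as in Lemma~\ref{L:five} and $\|H\|\leq1/2$, then $Y=\diag(4I+H,-I,-I,-I,-I)\in M_5(\N)$ satisfies $h(Y)\leq10$.
\end{lem}
\begin{proof}
By Lemma~\ref{L:five}, $5I+H=\sum_{i=1}^5(I+S_i)$ with $I+S_i\geq0$ and $h(S_i)\leq2$. By Lemma~\ref{L:equiv} with $F=I$, each $I+S_i$ is a sum of two projections. So $5I+H$ is a sum of ten projections. By Lemma~\ref{L:equiv} again, there is a projection $Q$ in $\widetilde\N$, orthogonal to the identity $I$ of $\N$, with $h((4I+H)\oplus(-Q))\leq10$. By Lemma~\ref{L:nec} this operator is balanced, so $\tau(Q)=\tau(4I+H)=4\tau(I)$. Thus $Q$ is a sum of four projections equivalent to $I$.
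\end{proof}

\begin{lem}\label{L:fifty}
Let $Z=Z^*\in\N$, with $\tau(Z)=0$ if $\N$ is of type ${\rm II}_1$. Suppose $I=e_0+\cdots+e_4$ for equivalent projections commuting with $Z$, such that $\|(Z-8)e_0\|\leq1/10$ and $\|(Z+2)e_i\|\leq1/10$ for $1\leq i\leq4$. Then $h(Z)\leq50$.
\end{lem}
\begin{proof}
Split each $e_i$ into five parts by (b). This writes $Z=Z_1\oplus\cdots\oplus Z_5$, where each $Z_j$ satisfies the same hypotheses.

In $Z_j$, apply Lemma~\ref{L:rot} with $\lambda=-1$ to the block near $8$ and the first block near $-2$. Apply it again to the resulting entry $R$ and the next block near $-2$, and continue. After $l$ steps, $R$ is within $(l+1)/10$ of $8-l$. After four steps, the projection carrying $Z_j$ is a sum of equivalent projections $f_{j1},\dots,f_{j5}$, which we number so that $Z$ compresses to $-1$ on $f_{jl}$ for $l\neq j$ and to $4+H_j$ on $f_{jj}$. Here $\|H_j\|\leq1/2$, and $\tau(H_j)=0$ in the type ${\rm II}_1$ case.

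Put $G_l=\sum_jf_{jl}$. The summands of $G_l$ lie under different direct summands of $Z$, so $Z_{G_l}$ has the form in Lemma~\ref{L:ten}. Apply Lemma~\ref{L:glue}.
\end{proof}

Fourier averaging, which enters next, is also used in~\cite{Wan} to obtain trace zero compressions of small norm.

\begin{thm}\label{T:flat}
Let $X=X^*\in\N$. If $\N$ is of type ${\rm II}_1$, assume $\tau(X)=0$ and put $\rho=\tau(|X|)/2$. If $\N$ is infinite, put $\rho=\min(\|X^+\|_e,\|X^-\|_e)$. If $\rho>0$, then $h(X)\leq K_0\|X\|/\rho$, where $K_0=16050$.
\end{thm}
\begin{proof}
Scale $X$ so that $\rho=8$. Put $n=\lceil40\|X\|\rceil$, $v_0=8$ and $v_1=\cdots=v_4=-2$. We shall find equivalent projections $f_{il}$ ($0\leq i\leq4$, $1\leq l\leq n$) that commute with $X$ and have sum $I$. They will have the following property: if $X_{il}=X_{f_{il}}$, with the corners identified by partial isometries, then
\begin{equation}\label{E:avg}
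\Bigl\|\frac1n\sum_{l=1}^nX_{il}-v_i\Bigr\|\leq\frac{4\|X\|}n\leq\frac1{10}\qquad(0\leq i\leq4).
\end{equation}
In the type ${\rm II}_1$ case the average will also have normalized trace $v_i$.

This suffices. Conjugating $\diag(X_{i1},\dots,X_{in})$ by the $n\times n$ Fourier matrix makes every diagonal entry equal to the average in \eqref{E:avg}. Collecting the $l$th diagonal blocks for $i=0,\dots,4$ gives a projection $G_l$ such that $X_{G_l}$ satisfies Lemma~\ref{L:fifty}. Hence $h(X)\leq50n\leq K_0\|X\|/8$, because $\|X\|\geq8$.

Suppose $\N$ is of type ${\rm II}_1$. Let $P=R_{X^+}$ and apply (a) to $T=\frac15(P+(1-\tau(P))I)$. We obtain $e_0$ with $\tau(e_0)=1/5$ and $\tau(Xe_0)=8/5$. By (b), $I-e_0=e_1+\cdots+e_4$ with $\tau(e_i)=1/5$ and $\tau(Xe_i)=-2/5$, and all $e_i$ commute with $X$. Cut $e_i$ into $n$ projections $f_{il}$ of equal trace, in spectral order. Thus $c_{l-1}\leq X_{il}\leq c_l$ for some numbers $-\|X\|=c_0\leq\cdots\leq c_n=\|X\|$ depending on $i$. The average has spectrum in an interval of length $2\|X\|/n$ and has normalized trace $v_i$. This proves \eqref{E:avg}.

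Suppose $\N$ is infinite. Put $\alpha=\|X^+\|_e$, $\beta=\|X^-\|_e$ and $\varepsilon=\|X\|/n$. The spectral projections of $X$ for the $\varepsilon$-neighborhoods of $\alpha$ and $-\beta$ are infinite. As $v_i\in[-\beta,\alpha]$, there are integers $0\leq r_i\leq n$ with $|(r_i\alpha-(n-r_i)\beta)/n-v_i|\leq\varepsilon$. By (b), choose mutually orthogonal infinite projections $f_{il}$ commuting with $X$, under the first spectral projection for $l\leq r_i$ and under the second for $l>r_i$. The averages are then within $2\varepsilon$ of $v_i$. Finally, add $I-\sum f_{il}$ to $f_{01}$. This costs at most a further $2\varepsilon$.
\end{proof}

\section{Type ${\rm II}$ compact case}

\begin{thm}\label{T:II}
Let $\M$ be a type ${\rm II}$ factor and let $X=X^*\in\M$ be $C$-balanced. Suppose $\chi_{|X|}(\lambda,\infty)$ is finite for every $\lambda>0$. Then $h(X)\leq1536K_0C$.
\end{thm}
\begin{proof}
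We may assume that $X$ is injective. Let $\A$ be a maximal abelian subalgebra containing $X$; it is diffuse. Put $m_\infty=\tau(X^+)=\tau(X^-)$ and $L=8C$.

Step 1. \emph{Intervals.} Refine the spectral projections $\chi_X(\lambda,\infty)$, $\lambda>0$, to an increasing family of finite projections $P(m)\in\A$ with $\tau(XP(m))=m$. Here $0\leq m<m_\infty$, and $m=m_\infty$ is included if it is attained by one of these spectral projections. Define $Q(m)$ in the same way from $-X$. Then $m=\sigma_{\tau(P(m))}(X^+)=\sigma_{\tau(Q(m))}(X^-)$, so \eqref{E:bal2} gives
\begin{equation}\label{E:PQ}
\tau(Q(m))\leq C\tau(P(m)),\qquad\tau(P(m))\leq C\tau(Q(m)).
\end{equation}
List as $0=s_0<s_1<\cdots$ those numbers $\tau(X^\pm\chi_{X^\pm}(2^l,\infty))$, $l\in\mathbb Z$, that are less than $m_\infty$. If the list is finite, append $m_\infty$. Put $J_i=(s_{i-1},s_i]$.

For an interval $B=(s,s']\subseteq J_i$ put
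\[
p_B=P(s')-P(s),\qquad q_B=Q(s')-Q(s),\qquad m_B=s'-s.
\]
There are powers of two $\alpha_B,\beta_B$, depending only on $i$ and nonincreasing in $i$, such that $\alpha_B\leq X\leq2\alpha_B$ on $p_B$ and $\beta_B\leq-X\leq2\beta_B$ on $q_B$. Hence
\begin{equation}\label{E:size}
m_B/2\leq\alpha_B\tau(p_B)\leq m_B,\qquad m_B/2\leq\beta_B\tau(q_B)\leq m_B.
\end{equation}

Call $B$ \emph{positive} if $\alpha_B>L\beta_B$, \emph{negative} if $\beta_B>L\alpha_B$, and \emph{neutral} otherwise. In these three cases let $z_B$ be $p_B$, $q_B$ and $0$, respectively. Put
\[
y_B=p_B+q_B-z_B,\qquad\gamma_B=\min(\alpha_B,\beta_B),\qquad d_B=\frac{m_B}{L\gamma_B}.
\]
If $B$ is not neutral, \eqref{E:size} gives
\begin{equation}\label{E:d}
\tau(z_B)\leq d_B\leq\frac2L\,\tau(y_B)\leq\frac14\,\tau(y_B).
\end{equation}

Step 2. \emph{Parents.} We cut each $J_i$ into finitely many intervals, called \emph{pieces}. To each non-neutral piece we assign a \emph{parent}, which is a piece of an earlier $J_i$. The parent of a positive piece will not be positive, and the parent of a negative piece will not be negative. For every piece $B$ we require
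\begin{equation}\label{E:cap}
\sum_{D\text{ positive child of }B}d_D\leq\frac12\tau(p_B),\qquad
\sum_{D\text{ negative child of }B}d_D\leq\frac12\tau(q_B).
\end{equation}

Let $\Delta_k$ be the sum of $d_{J_i}$ over the positive $J_i$ with $i\leq k$. By \eqref{E:d} and \eqref{E:PQ}, $\Delta_k\leq\frac2L\tau(Q(s_k))\leq\frac14\tau(P(s_k))$. By \eqref{E:d} again,
\begin{equation}\label{E:supply}
\sum_{i\leq k,\ J_i\text{ not positive}}\tau(p_{J_i})\geq\tau(P(s_k))-\Delta_k\geq2\Delta_k.
\end{equation}
Now proceed by induction on $k$. A neutral $J_k$ is a single piece. Suppose $J_k$ is positive. By \eqref{E:supply}, the finitely many earlier pieces that are not positive have total unused capacity at least $\Delta_k-\Delta_{k-1}=d_{J_k}$ in the first inequality of \eqref{E:cap}. Since $d_D$ is proportional to the length of $D\subseteq J_k$, we can cut $J_k$ into finitely many pieces and assign them within this capacity. A negative $J_k$ is treated symmetrically.

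Step 3. \emph{Rotations.} By \eqref{E:d} and \eqref{E:cap}, we can choose mutually orthogonal projections $e_D,f_D\in\A$ of trace $d_D$, indexed by the non-neutral pieces, as follows. We take $f_D\leq y_D$. If $B$ is the parent of $D$, we take $e_D\leq p_B$ for positive $D$ and $e_D\leq q_B$ for negative $D$. In both cases $e_D\leq y_B$.

Let $D$ be positive with parent $B$, and put
\[
\theta=\frac{m_D}{\tau(Xe_D)-\tau(Xf_D)}\leq\frac{m_D}{\alpha_Bd_D}=\frac{L\beta_D}{\alpha_B}<1.
\]
Let $V$ be a partial isometry from $f_D$ onto $e_D$. Then $W=\sqrt\theta\,V+\sqrt{1-\theta}\,f_D$ is a partial isometry and $W^*XW=\theta V^*XV+(1-\theta)Xf_D$. Put $g_D=WW^*$ and $g_D'=e_D+f_D-g_D$. Since $\tau(Xz_D)=m_D$ and $2\alpha_B\theta\leq2L\beta_D$, we get
\begin{equation}\label{E:g}
\begin{gathered}
\tau(Xg_D)=\tau(Xf_D)+\tau(Xz_D),\qquad\tau(Xg_D')=\tau(Xe_D)-\tau(Xz_D),\\
\|X_{g_D}\|\leq2L\gamma_D.
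\end{gathered}
\end{equation}
For negative $D$, the same construction applied to $-X$ gives \eqref{E:g}. For neutral $D$ put $f_D=g_D=0$.

Step 4. \emph{Blocks.} For each piece $B$ define, with the sums taken over the children $D$ of $B$,
\[
u_B=y_B-f_B-\sum_De_D,\qquad G_B=u_B+g_B+\sum_D(g_D'+z_D).
\]
The projections $u_B$, $z_D$ and $g_D+g_D'$ lie in $\A$ and partition $I$. So the $G_B$ partition $I$, and for $B\neq D$ we have $G_BXG_D=0$ unless one of $B,D$ is the parent of the other. Also, $X_{G_B}$ is the direct sum of the compressions of $X$ to the displayed summands of $G_B$. Sorting the pieces by the parity of their number of ancestors, Lemma~\ref{L:glue} gives $h(X)\leq2\sup_Bh(X_{G_B})$.

It remains to apply Theorem~\ref{T:flat} to $X_{G_B}$. By \eqref{E:size}, \eqref{E:d} and \eqref{E:cap},
\[
\tau(G_B)=\tau(y_B)+\sum_D\tau(z_D)\leq\frac32\tau(y_B)\leq\frac{3m_B}{\gamma_B}.
\]
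By \eqref{E:g}, $\tau(XG_B)=\tau(Xy_B)+\tau(Xz_B)=0$.

Next, $\|X_{G_B}\|\leq2L\gamma_B$. Indeed, this bound holds on $y_B$ by definition and on $g_B$ by \eqref{E:g}. If $D$ is a positive child of $B$, then $\beta_D<\alpha_D\leq\alpha_B\leq L\gamma_B$, so $|X|\leq2L\gamma_B$ on $e_D+f_D+z_D$. Negative children are symmetric.

Finally, one of $p_B,q_B$ lies under $y_B$ and satisfies $\gamma_B\leq|X|\leq2\gamma_B$ there. By \eqref{E:d} and \eqref{E:cap}, at least a quarter of it, measured by $\tau$, lies under $u_B$. So \eqref{E:size} gives $\tau(|X_{G_B}|)\geq m_B/8$. In the type ${\rm II}_1$ factor $G_B\M G_B$, the number $\rho$ of Theorem~\ref{T:flat} is therefore at least $\gamma_B/48$. Hence $h(X_{G_B})\leq96LK_0=768K_0C$.
\end{proof}

\section{Type ${\rm I}$ compact case}

In this section $X$ is an injective compact self-adjoint operator on a separable Hilbert space, possibly of finite dimension. Its eigenvalues, with multiplicity, are $a_1\geq a_2\geq\cdots>0$ and $-b_1\leq-b_2\leq\cdots<0$. Take one \emph{positive vertex} for each $a_i$ and one \emph{negative vertex} for each $b_j$. A \emph{plan} is a bipartite graph on these vertices, possibly with parallel edges, in which the edges carry positive weights that add up to $a_i$ at the $i$th positive vertex and to $b_j$ at the $j$th negative vertex.

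\begin{lem}\label{L:reroute}
Let $n\in\NNN$. Suppose that in some plan the degrees $d_i$ of the positive vertices satisfy $d_1+\cdots+d_k\leq nk$ for all $k$. Then there is a plan in which all positive vertices have degree at most $6n$ and the degree of each negative vertex is at most doubled.
\end{lem}
\begin{proof}
Call the positive vertex $i$ \emph{heavy} if $d_i>2n$ and \emph{light} otherwise. For heavy $i$ put $r_i=\lceil d_i/(2n)\rceil-1$, so that $r_i+1\leq d_i/n$. The sum of $r_i+1$ over the heavy $i\leq k$ is at most $k$. Hence, going through the heavy vertices in order, we can assign to each heavy $i$ a set of $r_i$ light vertices of smaller index, with these sets disjoint.

Fix a heavy vertex $i$ with assigned vertices $i_1,\dots,i_r$, and put $i_{r+1}=i$. Divide the edges at $i$ into $r+1$ packets of at most $2n$ edges each. For $l\leq r$, let $s_l$ be the total weight of the first $l$ packets, so $s_l\leq a_i\leq a_{i_l}$. Select edges at $i_l$ of total weight exactly $s_l$, splitting at most one edge into two parallel edges. At most $2n$ edges at $i_l$ are selected, and at most $2n$ are not.

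For $1\leq l\leq r$, move the positive ends of the $l$th packet to $i_l$, and move the positive ends of the edges selected at $i_l$ to $i_{l+1}$. Each of $i_1,\dots,i_{r+1}$ gains the weight that it loses, and ends with degree at most $6n$. Do this for every heavy vertex. Each original edge is split at most once, and no negative end is moved.
\end{proof}

\begin{lem}\label{L:forest}
If $X$ is $C$-balanced and $n=\lceil C\rceil+1$, then there is a plan whose graph is a forest with all degrees at most $12n$.
\end{lem}
\begin{proof}
The intervals $I_i=(\sigma_{i-1}(X^+),\sigma_i(X^+)]$ and $J_j=(\sigma_{j-1}(X^-),\sigma_j(X^-)]$ form two partitions of the same set. Join $i$ and $j$ when $I_i\cap J_j\neq\emptyset$, with weight equal to the length of the intersection. This is a plan. By \eqref{E:bal2}, $I_1,\dots,I_k$ are covered by the $J_j$ with $j\leq\lceil Ck\rceil$. So the first $k$ positive vertices meet at most $k+\lceil Ck\rceil\leq nk$ edges, and the same holds for the negative vertices.

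Apply Lemma~\ref{L:reroute} to the positive side, and then, with $2n$ in place of $n$, to the negative side. All degrees are now at most $12n$. The nonnegative weightings of this graph with the prescribed vertex sums form a nonempty compact convex set in the product topology. Take an extreme point. Its support has no cycle, since we could otherwise add and subtract a small number alternately along the cycle, which has even length.
\end{proof}

\begin{lem}\label{L:tree}
If some plan is a forest with all degrees at most $\Delta$, then $h(X)\leq4\Delta$.
\end{lem}
\begin{proof}
Let $\{\xi_v\}$ be an orthonormal basis indexed by the vertices, with $X\xi_v=x_v\xi_v$. Choose a root in each tree. Let $w_v$ be the weight of the edge from $v$ to its parent, multiplied by the sign of $x_v$, and let $w_v=0$ at a root. Then $w_v$ lies between $0$ and $x_v$, and
\begin{equation}\label{E:flow}
w_v=x_v+\sum_{c\text{ child of }v}w_c.
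\end{equation}

Working down from the roots, pair each vertex that is still unpaired and has a child with one of its children. The vertices left unpaired have no children, and for them we put $\eta_v=\xi_v$. For a pair $(v,u)$ with $u$ a child of $v$, the number $w_v$ lies between $x_u$ and $x_v$. So the span of $\xi_v,\xi_u$ has an orthonormal basis $\eta_v,\zeta_v$ with
\[
\langle X\eta_v,\eta_v\rangle=w_v,\qquad\langle X\zeta_v,\zeta_v\rangle=x_v+x_u-w_v.
\]
The vectors $\eta_v,\zeta_v$ form an orthonormal basis of the whole space. In this basis the only off-diagonal entries of $X$ are between $\eta_v$ and $\zeta_v$ for the same $v$. Also $\langle X\eta_v,\eta_v\rangle=w_v$ whenever $\eta_v$ is defined.

For a pair $(v,u)$, let $G_v$ be the projection onto the span of $\zeta_v$ and of all $\eta_c$, where $c\neq u$ is a child of $v$ or of $u$. Its rank is at most $2\Delta$. By \eqref{E:flow} for $v$ and for $u$, we have $\tau(XG_v)=0$. For each root $v$, take also the projection onto $\mathbb C\eta_v$, on which $X$ compresses to zero.

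These projections partition $I$. Join two of them, $G$ and $G'$, if $GXG'\neq0$. The resulting graph is a forest, since each $G_v$ is joined to at most one projection nearer the root, the one containing $\eta_v$. So it can be colored with two colors. A self-adjoint $d\times d$ matrix of trace zero has zero diagonal in some orthonormal basis, so $h(X_{G_v})\leq2\Delta$. Apply Lemma~\ref{L:glue}.
\end{proof}

Since $\lceil C\rceil+1\leq3C$ and a kernel can be discarded, the last two lemmas give the following theorem.

\begin{thm}\label{T:I}
A compact $C$-balanced operator $X=X^*\in\B(\H)$ satisfies $h(X)\leq144C$.
\end{thm}

\section{Noncompact case}

\begin{proof}[Proof of Theorem~\ref{T:key}]
Put $\alpha=\|X^+\|_e$ and $\beta=\|X^-\|_e$. Dividing \eqref{E:bal2} by $t$ and letting $t\to\infty$ gives $\alpha\leq C\beta$ and $\beta\leq C\alpha$. If $\alpha=\beta=0$, apply Theorem~\ref{T:II} or Theorem~\ref{T:I}; in type ${\rm III}$ this case means $X=0$. So assume $\alpha,\beta>0$. In type ${\rm III}$ we have $\|X\|=\max(\alpha,\beta)$, and Theorem~\ref{T:flat} gives $h(X)\leq K_0C$.

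Now let $\M$ be semifinite. The projection $P_0=\chi_X(2\alpha,\infty)+\chi_X(-\infty,-2\beta)$ is finite. The intervals $[r\alpha/2,r\alpha)$, $r=1,2,\dots$, cover $[\alpha/2,\infty)$, and similarly for $\beta$. So there are positive integers $r,s$ and numbers $u\in[\alpha/2,\alpha)$, $v\in[\beta/2,\beta)$ with
\[
\tau(XP_0)+ru-sv=0.
\]
Choose $u'\in(u,\alpha)$ and $v'\in(v,\beta)$. By fact (b) of section 3, each of $\chi_X(u',2\alpha]$ and $\chi_X[-2\beta,-v')$ splits into two infinite projections commuting with $X$. Apply Lemma~\ref{L:rot} with $\lambda=u$ to the two first halves, and with $\lambda=-v$ to the two second halves. Passing to subprojections, we obtain orthogonal $P_1,P_2\leq I-P_0$ of traces $r,s$ such that, with $P=P_0+P_1+P_2$,
\[
Y:=X_P=XP_0+uP_1-vP_2.
\]

We claim that $Y$ is $4C$-balanced. We have $\tau(Y^+)=\tau(Y^-)$ and $\sigma_t(Y^\pm)\leq\sigma_t(X^\pm)$. Let $t_0=\tau(\chi_X(-\infty,-2\beta))$. The functions $\sigma_t(Y^-)$ and $\sigma_t(X^-)$ agree for $t\leq t_0$. After $t_0$, the second has slope at most $2\beta$, while the first has slope $v\geq\beta/2$ until it reaches $\tau(Y^-)$. Hence $\sigma_{4t}(Y^-)\geq\min(\sigma_t(X^-),\tau(Y^-))$ for all $t$, and
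\[
\sigma_t(Y^+)\leq\min(\sigma_{Ct}(X^-),\tau(Y^-))\leq\sigma_{4Ct}(Y^-).
\]
The other inequality is symmetric. As $P$ is finite, Theorems~\ref{T:II} and~\ref{T:I} give $h(Y)\leq6144K_0C$.

The operator $X_{I-P}$ has norm at most $2\max(\alpha,\beta)$. Its positive and negative parts still have essential norms $\alpha$ and $\beta$, because $P$ is finite. By Theorem~\ref{T:flat}, $h(X_{I-P})\leq2K_0C$. Therefore $h(X)\leq6146K_0C\leq10^8C$.
\end{proof}

\section{Finite sums of projections}

\begin{proof}[Proof of Theorem~\ref{T:number}]
Let $F\geq R_A$ be a projection in $\tM$, and put $Q=F-R_A$ and $k=\tau(Q)$. The possible values of $k$ are exactly the elements of $\mathcal D$. The operator $X=(A-F)_F$ has $X^+=A_+$ and $X^-=A_-+Q$, so $\sigma_t(X^-)=g_k(t)$. Thus \eqref{E:cA} says that $X$ is $C$-balanced in the factor $F\tM F$.

If \eqref{E:cA} holds, then $n(A)\leq KC$ by Theorem~\ref{T:key} and Lemma~\ref{L:equiv}. If $n(A)=N<\infty$, then Lemmas~\ref{L:equiv} and~\ref{L:nec} give \eqref{E:cA} with $C=\max(1,N-1)$.
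\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We may assume $A\neq0$. Note that $\|A\|_e>1$ if and only if $\|A_+\|_e>0$.

Suppose $n(A)<\infty$, so that \eqref{E:cA} holds for some $C$ and $k$. If $k=\infty$, then $t\leq\sigma_{Ct}(A_+)$ for all $t$, so $\|A\|_e>1$. If $k<\infty$, then $k+\sigma_t(A_-)=g_k(t+k)$, and \eqref{E:main} holds for $t\geq k$ with $2C$ in place of $C$.

Conversely, if $\|A\|_e>1$, then \eqref{E:cA} holds with $k=\infty$ and $C=\max(\|A_+\|,1/\|A_+\|_e)$. If \eqref{E:main} holds, then \eqref{E:cA} holds for large $t$ with $2C$ in place of $C$. To reach all $t$, consider nondecreasing concave Lipschitz functions $f,g$ that vanish at $0$ and satisfy $f(t)\leq g(2Ct)$ for $t\geq t_0>0$. We may assume $f(t_0)>0$, since otherwise $f=0$. For $t\leq t_0$, concavity gives
\[
g(C't)\geq\min\Bigl(1,\frac{C't}{2Ct_0}\Bigr)f(t_0),
\]
and the right side is at least $f(t)$ once $C'$ is large enough. Apply this to the functions $\sigma_t(A_+)$ and $g_k(t)$, in both orders. We get $c(A)<\infty$, and Theorem~\ref{T:number} finishes the proof.
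\end{proof}

For general algebras we use a theorem of Robert~\cite[Theorem 1]{Rob} in the following form. Let $S,T$ be positive elements of a $C^*$-algebra with $\phi(S)\leq\phi(T)$ for all lower semicontinuous traces $\phi$. Then for every $\varepsilon>0$ there is a sequence $(x_i)$ in the algebra with $(S-\varepsilon)^+=\sum x_i^*x_i$ and $\sum x_ix_i^*\leq T$, both series converging in norm. A reduction to factors like the one below is used for commutators in~\cite{Wan}.

\begin{thm}\label{T:global}
Let $\M$ be any von Neumann algebra. If $X=X^*\in\M$ is $C$-balanced for every trace on $\M$, then $h(X_{R_X})\leq KC$.
\end{thm}
\begin{proof}
For each choice of sign and all rational $\lambda,\varepsilon>0$, Robert's theorem gives a sequence $(x_i)$ with
\begin{equation}\label{E:wit}
(\pm X-C\lambda-\varepsilon)^+=\sum_ix_i^*x_i,\qquad\sum_ix_ix_i^*\leq(\mp X-\lambda)^+.
\end{equation}
These relations force $x_i\in R_X\M R_X$. Let $\M_0\subseteq R_X\M R_X$ be the von Neumann algebra generated by $X$ and all these elements. It is countably generated, so its normal cyclic representations act on separable spaces. Hence $\M_0$ is a direct sum of algebras with separable predual. By Lemma~\ref{L:glue}, it suffices to treat one summand.

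Write this summand as a direct integral of factors $\M_\omega$ on separable Hilbert spaces. The countably many relations \eqref{E:wit} hold in almost every fiber. Apply the trace $\tau$ of $\M_\omega$ to them. By normality we may let $\varepsilon\downarrow0$ and let rational $\lambda$ decrease to any positive number. So $X_\omega$ is $C$-balanced, and Theorem~\ref{T:key} gives $h(X_\omega)\leq N:=\lfloor KC\rfloor$ almost everywhere.

After partitioning the base and discarding a null set, we may assume that the fibers act on one Hilbert space, that $\omega\mapsto X_\omega$ is Borel, and that countably many Borel fields generate the commutants $\M_\omega'$. Consider the tuples $(\omega,E_1,\dots,E_N)$ in which the $E_j$ are projections that commute with these generators, have sum $I$, and satisfy $E_jX_\omega E_j=0$. They form a Borel set, with the strong-$*$ topology on the unit ball, and almost every section is nonempty. The measurable selection principle \cite[Theorem 14.3.6]{K-R} gives measurable fields $E_j(\omega)$. Their direct integrals are the required projections.
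\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:general}]
Suppose $A$ is a sum of $N\geq2$ projections, zero projections being allowed. Lemma~\ref{L:equiv} gives $F$ with $h(A-F)\leq N$ in $\tM$. By Lemma~\ref{L:nec}, $A-F$ is $(N-1)$-balanced for every trace.

Conversely, suppose $A-F$ is $C$-balanced for every trace. Since $R_{A-F}\leq F$, Theorem~\ref{T:global} gives $h((A-F)_F)\leq KC$. Apply Lemma~\ref{L:equiv}.
\end{proof}

Lemma~\ref{L:nec} and Theorem~\ref{T:global} also extend the exact Dixmier averaging theorem for one self-adjoint operator in~\cite{CFY2} from type ${\rm II}_1$ factors to all von Neumann algebras.

\begin{cor}
For $X=X^*$ in a von Neumann algebra $\M$, the following conditions are equivalent.
\begin{enumerate}
\item $h(X)<\infty$.
\item $\sum_{j=1}^NU_j^*XU_j=0$ for some $N\geq1$ and unitaries $U_j\in\M$.
\item For some $C\geq1$, $X$ is $C$-balanced for every trace on $\M$.
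\end{enumerate}
Moreover, $h(X)$, the least $N$ in {\rm(2)} and the infimum of $C$ in {\rm(3)} agree up to the factor $K$.
\end{cor}

\section{Examples}

Let $A\in\B(\H)$ have eigenvalues $1+a_n$ and $1-b_n$, where $a_n$ and $b_n$ decrease to zero and $b_1<1$. By Theorem~\ref{T:main}, $A$ is a finite sum of projections if and only if there are integers $k\geq0$ and $C\geq1$ such that, for all large $n$,
\begin{equation}\label{E:seq}
\sum_{i\leq n}a_i\leq k+\sum_{i\leq Cn}b_i\quad\text{and}\quad k+\sum_{i\leq n}b_i\leq\sum_{i\leq Cn}a_i.
\end{equation}

\medskip
\noindent{\bf Example 1.} Let $a_n=\alpha n^{-p}$ and $b_n=\beta n^{-p}$, where $p,\alpha>0$ and $0<\beta<1$. If $p<1$, then \eqref{E:seq} always holds. If $p=1$, it holds exactly when $\alpha=\beta$. If $p>1$, it holds exactly when $(\alpha-\beta)\sum_nn^{-p}$ is a nonnegative integer.

Thus for $p=1$ and $\alpha\neq\beta$, $A$ is not a finite sum of projections, although it is a strong sum and $A_+$, $A_-$ generate the same ideal. The same is true in a type ${\rm II}_\infty$ factor when the eigenprojections have trace one. So the necessary condition of~\cite{HKNZ} is not sufficient, and infinite sums cannot be avoided in the theorem of~\cite{CFY}.

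\medskip
\noindent{\bf Example 2.} Suppose $na_n\to0$. Then $\sigma_{Ct}(A_+)-\sigma_{t/C}(A_+)\to0$, so \eqref{E:main} forces $\sum_n(a_n-b_n)$ to converge to the integer $k\geq0$. Fillmore's integrality condition can therefore persist when ${\rm Tr}(A_+)={\rm Tr}(A_-)=\infty$, for instance when $a_n=1/(n\log n)$ for large $n$.

\medskip
\noindent{\bf Example 3.} Let $C\geq2$ be an integer, let $m=C(2C-1)$, and consider the trace zero matrix
\[
X=(2C-1)I_{2C}\oplus(-m)\oplus(-I_m).
\]
We have $\sigma_t(X^-)\leq\min(mt,2m)=\sigma_{Ct}(X^+)$. The function $\sigma_t(X^+)$ is linear on $[0,2C]$ and then equal to $2m$. The function $\sigma_{Ct}(X^-)$ is concave and equals $2m$ at $t=2C$, because $2C^2\geq m+1$. So $X$ is $C$-balanced.

Suppose $h(X)\leq2C-1$. By Lemma~\ref{L:nec}, $X$ is a sum of $2C-2$ unitary conjugates of $-X$. Then $\langle X\xi,\xi\rangle\leq(2C-2)\|\xi\|^2$ on a subspace of codimension at most $2C-2$. This is impossible, since the eigenvalue $2C-1$ has multiplicity $2C$. Hence $h(X)\geq2C$.

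For $A=I+X/(2m)$, the trace forces $F=I$ in Lemma~\ref{L:equiv}. Therefore $n(A)=h(X)\geq2C$, while $c(A)\leq C$. So the constant $K$ in Theorem~\ref{T:number} cannot be less than $2$, and no estimate of the form $n(A)\leq c(A)+O(1)$ is possible.

\end{document}
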